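\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Optimal constants in the regularizing effect]{Optimal constants in the regularizing effect for semigroups generated by quadratic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

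\begin{abstract}
We consider semigroups generated by accretive quadratic operators, with no assumption on the singular space. We show that the norm of $m$ differentiations of the semigroup in a smoothing direction of the phase space equals an explicit function of the complex Hamilton flow, up to a factor between $2^{-1/4}$ and $2^{1/4}$. This holds for every operator, dimension, positive time and order $m$, and both constants are optimal. We also find the best constant for mixed differentiations, and dimension-free two-sided bounds for all differential operators with polynomial coefficients. For these operators we compute the exact leading term of the short-time blow-up. An application to the Kramers-Fokker-Planck operator is given.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quadratic operators}
Let $q(X)=\langle QX,X\rangle$, $X=(x,\xi)\in\R^{2n}$, where $Q$ is a complex symmetric matrix with $A=\re Q\geq0$ and $\langle\cdot,\cdot\rangle$ is the bilinear dot product. By H\"ormander \cite{Ho2} (pp.~425--426 and Theorem~4.2), the Weyl quantization $q^w$ generates a contraction semigroup $T_t=e^{-tq^w}$ on $L^2(\R^n)$, with adjoint $e^{-t\bar q^w}$, and $t\mapsto T_tu$ is continuous with values in $\mathscr S(\R^n)$ when $u\in\mathscr S(\R^n)$. We set
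$$J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix},\qquad F=JQ,\qquad H=2\im F,\qquad R=A^{1/2}.$$
Thus $F$ is the Hamilton map of $q$, and $e^{tH}$ is the Hamilton flow of $\im q$. Consider the real subspaces
$$K_{-1}=\R^{2n},\qquad K_j=\bigcap_{i=0}^j\Ker(RH^i),\qquad S=\bigcap_{j\geq0}K_j.$$
The space $S$ is the singular space of Hitrik and Pravda-Starov \cite{HPS}. Let $k_0\geq 0$ be the least integer with $K_{k_0}=S$. The index $k_{X_0}$ of $X_0\in S^\perp$ is the least $k\geq0$ with $X_0\in K_k^\perp$. For $X_0=(x_0,\xi_0)$, we write
$$L_{X_0}=\langle x_0,x\rangle+\langle\xi_0,D_x\rangle.$$
The norm of operators on $L^2$ is denoted by $\|\cdot\|$ and may be infinite. The Weyl product of symbols is denoted by $\sharp$.

\subsection{Setting of the analysis}
When $S=\{0\}$, Hitrik, Pravda-Starov and Viola \cite{HPV} (Theorem~1.1) proved that
\begin{equation}\label{hpv}
\|L_{X_0}T_t\|\leq C|X_0|\,t^{-k_{X_0}-\frac12}\quad(0<t\leq1),\qquad \|L_{X_0}T_t\|\leq C|X_0|e^{-\omega_0t}\quad(t\geq1),
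\end{equation}
where $\omega_0$ is the smallest real part of an eigenvalue of $q^w$. They studied iterated differentiations in \cite{HPV,HPV2}. Alphonse and Bernier \cite{AB} (Theorems~2.6 and~2.8) removed the assumption on $S$ and settled a question of \cite{HPV}. They showed that $L_{X_0}T_t$ is bounded exactly when $X_0\in S^\perp$, and that for $X_1,\dots,X_m\in S^\perp$ and small $t$,
\begin{equation}\label{ab}
\|L_{X_1}\cdots L_{X_m}T_t\|\leq C^m\sqrt{m!}\ \prod_{j=1}^m|X_j|\,t^{-k_{X_j}-\frac12}.
\end{equation}
Related upper bounds are known in $L^p$ spaces \cite{AB2}, and for Fokker-Planck operators with non-quadratic potentials \cite{He,ABL}. In \eqref{hpv} and \eqref{ab}, the constant $C$ is an unspecified function of $q$.

Exact values are known in two situations. For compact evolution operators, Viola \cite{Vi} computed $\|T_t\|$ and the norms of complex phase space shifts of $T_t$. For Ornstein-Uhlenbeck type equations with a single input, where the Fourier transform gives a formula for the norm, Tr\'elat and Zuazua \cite{TZ} recently obtained sharp short-time smoothing asymptotics.

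Our purpose is to determine the size of the left-hand side of \eqref{ab} for every $q$ and every $t>0$, with universal constants. The answer is expressed through the matrix
\begin{equation}\label{defM}
M_t=J\,\big(\im e^{-2itF}\big)\big(\re e^{-2itF}\big)^{-1},\qquad \m_t(X)=\langle M_tX,X\rangle.
\end{equation}
We shall see that $M_t$ is well defined, symmetric, non-negative and non-decreasing in $t$, with kernel $S$ for $t>0$. Let $\E_t$ be the expectation for the probability measure on $S^\perp$ with density proportional to $e^{-\m_t}$. We define a norm on $S^\perp$ by
\begin{equation}\label{norm}
|X_0|_t^2=\E_t\big[\langle X_0,X\rangle^2\big]=\tfrac12\big\langle (M_t|_{S^\perp})^{-1}X_0,X_0\big\rangle.
\end{equation}
The non-zero eigenvalues of $JM_t$ have the form $\pm i\tau_j$, with $0<\tau_j<1$. We denote the largest $\tau_j$ by $\tau(t)$, and set $\tau(t)=0$ if there is none. We shall also see that $\tau(t)=O(t)$ and that
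\begin{equation}\label{viola}
\|T_t\|=\prod_j\Big(\frac{1-\tau_j}{1+\tau_j}\Big)^{1/4},
\end{equation}
which is a form of Viola's formula when $S=\{0\}$.

\subsection{Statements of the main results}
In all statements, $q$ is an arbitrary quadratic form with $\re q\geq0$. We write $(2m-1)!!=1\cdot3\cdots(2m-1)$.

\subsubsection{Results for all positive times}

\begin{theorem}\label{th1}
For all $t>0$, $m\geq1$ and $X_1,\dots,X_m\in S^\perp$,
\begin{equation}\label{main1}
\|L_{X_1}\cdots L_{X_m}T_t\|\leq\sqrt{(2m-1)!!}\ |X_1|_t\cdots|X_m|_t\,\|T_t\|.
\end{equation}
For $X_0\in S^\perp\setminus\{0\}$, define $\RR_m$ by
$$\|L_{X_0}^mT_t\|^2=\RR_m\,\Big(\frac{2m}{e}\Big)^m|X_0|_t^{2m}\,\|T_t\|^2.$$
Then
\begin{equation}\label{main2}
\max\Big(\frac1{\sqrt2},\,1-\frac{\tau(t)}2\Big)\leq\RR_m\leq2^{\tau(t)/2}<\sqrt2.
\end{equation}
The constant in \eqref{main1} is optimal for each $m$. The infimum and the supremum of $\RR_m$ over all $q,t,m,X_0$ are $1/\sqrt2$ and $\sqrt2$.
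\end{theorem}

The norm $\|L_{X_0}^mT_t\|$ is thus known within a factor $2^{1/4}<1.19$ in all cases, and with a relative error $O(t)$, uniform in $m$ and $X_0$, for short times. In the setting of \eqref{hpv}, and for any singular space, the theorem reads
$$0.72\,|X_0|_t\,\|T_t\|\leq\|L_{X_0}T_t\|\leq|X_0|_t\,\|T_t\|,\qquad t>0.$$
For a fixed $m$, we do not determine the best lower bound for $\RR_m$.

The next result gives the exact rate of Gaussian smoothing. It also shows that \eqref{main1} becomes an equality in the long-time limit when $S=\{0\}$ and the directions coincide.

\begin{corollary}\label{cor}
Let $X_0\in S^\perp\setminus\{0\}$.

$(i)$ Let $t,\eps>0$. If $4\eps|X_0|_t^2<1$, then $\|e^{\eps L_{X_0}^2}T_t\|\leq(1-4\eps|X_0|_t^2)^{-1/4}\|T_t\|$. If $4\eps|X_0|_t^2>1$, then $e^{\eps L_{X_0}^2}T_t$ is unbounded.

$(ii)$ If $S=\{0\}$, then $|X_0|_t$ decreases to a limit $|X_0|_\infty>0$, and
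$$\lim_{t\to+\infty}e^{\omega_0t}\|L_{X_0}^mT_t\|=\sqrt{(2m-1)!!}\ |X_0|_\infty^m\,\|\mathcal P_0\|,$$
where $\mathcal P_0$ is the spectral projection of $q^w$ for the eigenvalue with smallest real part.
\end{corollary}

General polynomial symbols, including products of complex linear forms, obey a similar estimate.

\begin{theorem}\label{th2}
Let $t>0$ and let $P$ be a complex polynomial on $\R^{2n}$. Then $P^wT_t$ is bounded if and only if $P$ is invariant under translations by $S$. If $P$ is a polynomial of degree at most $m$ in $d$ complex linear forms vanishing on $S$, then
$$e^{-(m+d)}\,\E_t[\bar P\sharp P]^{1/2}\leq\frac{\|P^wT_t\|}{\|T_t\|}\leq5^{m+d}\,\E_t[\bar P\sharp P]^{1/2}.$$
\end{theorem}

One can take $d\leq m$ for the product in \eqref{main1}. Its norm is therefore determined up to a factor $25^m$, independently of $q$, $n$ and $t$. The numbers $e$ and $5$ are not claimed to be optimal.

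\subsubsection{Short-time asymptotics}
Let $\Pi_j$ be the orthogonal projection onto $K_{j-1}\cap K_j^\perp$, so that $\Pi_0+\dots+\Pi_{k_0}$ is the projection onto $S^\perp$. On $S^\perp$, we define
$$\delta_t=\sum_{j=0}^{k_0}t^{-j-\frac12}\Pi_j,\qquad G^0(X)=\int_0^1\Big|\sum_{j=0}^{k_0}\frac{(-s)^j}{j!}RH^j\Pi_jX\Big|^2ds.$$
The form $G^0$ is positive definite, since $RH^j$ is injective on the range of $\Pi_j$. If $P\neq0$ is an $S$-invariant polynomial, there are a unique $\nu\in\frac12\mathbb N$ and a unique polynomial $P_\nu\neq0$ on $S^\perp$ such that $t^\nu P\circ\delta_t=P_\nu+O(t^{1/2})$ as $t\to0^+$, coefficientwise.

The spaces $E_j=RH^jK_{j-1}$ decrease with $j$, because $HK_{j-1}\subset K_{j-2}$ for $j\geq1$, and $E_{k_0+1}=\{0\}$. Let $\pi_j$ be the orthogonal projection onto $E_j\cap E_{j+1}^\perp$. If $X_0\in S^\perp\setminus\{0\}$ has index $k$, there is a unique $Y_0\in E_k$ such that $\langle X_0,X\rangle=\langle Y_0,RH^kX\rangle$ for all $X\in K_{k-1}$, and $Y_0\neq0$. We define $\kappa(X_0)>0$ by
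\begin{equation}\label{kappa}
\kappa(X_0)^2=\frac1{2k+1}\sum_{d=k}^{k_0}\Big(\frac{(d+k+1)!}{k!\,(d-k)!}\Big)^2|\pi_dY_0|^2.
\end{equation}

\begin{theorem}\label{th3}
For every $S$-invariant polynomial $P\neq0$, we have, as $t\to0^+$,
\begin{equation}\label{short1}
\|P^wT_t\|=t^{-\nu}\Big(\max_{S^\perp}|P_\nu|e^{-G^0}+O(t^{1/2})\Big).
\end{equation}
For every $X_0\in S^\perp\setminus\{0\}$ with index $k$, we have $|X_0|_t=\frac12\kappa(X_0)t^{-k-\frac12}(1+O(t))$ and
\begin{equation}\label{short2}
\|L_{X_0}T_t\|=\frac{\kappa(X_0)}{\sqrt{2e}}\,t^{-k-\frac12}\big(1+O(t)\big).
\end{equation}
\end{theorem}

Suppose that $P^w=L_{X_1}\cdots L_{X_m}$ with non-zero $X_j\in S^\perp$. Then $P$ is $\prod_j\langle X_j,X\rangle$ plus a combination of shorter subproducts. Hence $\nu=\sum_j(k_{X_j}+\frac12)$ and $P_\nu=\prod_j\langle X_j,\Pi_{k_{X_j}}X\rangle$, and \eqref{short1} gives an asymptotic equivalent for the left-hand side of \eqref{ab}.

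\subsubsection{Outline of the article}
Section~\ref{proofs} contains the proofs. We first reduce $T_tT_t^*$ to a harmonic oscillator model. Reductions of this kind are due to Viola \cite{Vi} and to Alphonse and Bernier \cite{AB}, and the Riccati equation that we use appears in the work of Graefe and Schubert \cite{GS} on Gaussian states. The key step is to read $\|L_{X_0}^mT_t\|^2$ as the growth rate of a product of moments of a stationary Gaussian sequence. The decoupling inequality of Klein, Landau and Shucker \cite{KLS} then gives the sharp upper bound, while coherent states give the lower one. The computation of $\kappa(X_0)$ is in the spirit of the fast control asymptotics of Seidman \cite{Se}, see also \cite{TZ}. Section~\ref{appl} treats the Kramers-Fokker-Planck operator, and Section~\ref{app} is an appendix on Gaussian inequalities.

\section{Proofs of the main results}\label{proofs}

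Throughout, $Z$ is a standard normal variable and $\EE$ denotes probabilistic expectation. We use standard facts on Mehler's formula, coherent states and anti-Wick operators, for which we refer to \cite{Fo}.

\subsection{Reduction to a model operator}
We set $G_t(X)=\int_0^t|Re^{-sH}X|^2ds$.

\begin{lemma}\label{ric}
For $t\geq0$, the matrix $U_t=\re e^{-2itF}$ has positive determinant. The matrix $M_t$ is symmetric, non-negative and non-decreasing, with kernel $S$ for $t>0$. There is $C>0$ such that
\begin{equation}\label{gram}
2(1-Ct^2)G_t\leq\m_t\leq2G_t,\qquad0\leq t\leq1.
\end{equation}
Moreover, $T_tT_t^*=(\det U_t)^{-1/2}(e^{-\m_t})^w$ for all $t\geq0$.
\end{lemma}

\begin{proof}
We temporarily define $M$ as the maximal real symmetric solution of
\begin{equation}\label{riccati}
\dot M=2A-MH-H^TM-2MJAJ^TM,\qquad M_0=0,
\end{equation}
and $U$ by $\dot U=BU$, $U_0=I$, where $B=H+2JAJ^TM$. Then $\det U>0$. Differentiating \eqref{riccati} gives $\ddot M=-\dot MB-B^T\dot M$, so that $U^T\dot MU=2A$. Hence $M$ is non-decreasing and non-negative.

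Let $\tilde M_t=e^{tH^T}M_te^{tH}$, $A_t=e^{tH^T}Ae^{tH}$ and $\Gamma_t=\int_0^tA_sds$. The matrix $\Gamma_t$ is that of the form $G_t\circ e^{tH}$. Since $e^{tH}$ is symplectic,
$$\tilde M_t=2\Gamma_t-2\int_0^t\tilde M_sJA_sJ^T\tilde M_s\,ds.$$
It follows that $0\leq\tilde M_t\leq2\Gamma_t$. The solution is therefore global, and $\m_t\leq2G_t$ for all $t$. For $s\leq t\leq1$, we have $\tilde M_sJA_sJ^T\tilde M_s\leq C_1\|\tilde M_s\|\tilde M_s\leq C_2t\,\Gamma_t$, which proves \eqref{gram}. For $t>0$, the zero set of $G_t$ is $S$ by analyticity in $s$. Thus $\Ker M_t=S$ for small $t>0$, and then for all $t>0$ by monotonicity and the upper bound.

The matrix $V=J^TMU$ satisfies $\dot U=HU+2JAV$ and $\dot V=HV-2JAU$. As $H-2iJA=-2iF$, we obtain
\begin{equation}\label{flow}
e^{-2itF}=U_t+iV_t=(I-iJM_t)U_t.
\end{equation}
So $U_t$ and $M_t$ are the matrices of the statement.

Let $W_t=c_te^{-\m_t}$, with $c_t=(\det U_t)^{-1/2}$. Since $\Tr H=0$, we have $\dot c=-\Tr(JAJ^TM)c$. The Weyl calculus gives
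$$q\sharp W+W\sharp\bar q=2\langle AX,X\rangle W+\langle HX,\nabla W\rangle-\tfrac12\Tr(JAJ^T\nabla^2W),$$
and by \eqref{riccati} the right-hand side equals $-\partial_tW$. For $u\in\mathscr S(\R^n)$, the function $u_s=T_{t-s}^*u$ is $C^1$ with values in $\mathscr S(\R^n)$, and $\partial_su_s=\bar q^wu_s$. Consequently, $(W_s^wu_s,u_s)$ is independent of $s\in[0,t]$. This gives $(W_t^wu,u)=\|T_t^*u\|^2$.
\end{proof}

Fix $t>0$. By \cite{Ho} (Theorem~21.5.3), there are real linear symplectic coordinates $(x,y,x'';\xi,\eta,\xi'')$, with $x\in\R^{n_1}$ and $y\in\R^{n_2}$, in which
$$\m_t=\sum_{j=1}^{n_1}\tau_j(x_j^2+\xi_j^2)+|y|^2,\qquad\tau_j>0.$$
Taking determinants in \eqref{flow} gives $\det U_t\prod_j(1-\tau_j^2)=1$. The spectral radius $\tau(t)$ of $JM_t$ is continuous, vanishes at $0$ and never equals $1$. Hence $\tau_j<1$. Also $\tau(t)\leq\|M_t\|=O(t)$ as $t\to0^+$. We set
$$a_j=\frac{x_j+iD_{x_j}}{\sqrt2},\qquad N_j=a_j^*a_j,\qquad r_j=\frac{1-\tau_j}{1+\tau_j}\in(0,1),\qquad\T=e^{-|y|^2/2}\prod_{j=1}^{n_1}r_j^{N_j/2}.$$
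Mehler's formula reads $(e^{-\tau_j(x_j^2+\xi_j^2)})^w=(1+\tau_j)^{-1}r_j^{N_j}$. After a metaplectic conjugation, Lemma~\ref{ric} thus gives $T_tT_t^*=\big(\prod_jr_j^{1/2}\big)\T^2$. This proves \eqref{viola} and shows that $T_t^*$ is injective.

For a polynomial $P$, the number $\|P^wT_t\|^2$ is the supremum of $(T_tT_t^*\bar P^wu,\bar P^wu)$ over the unit vectors $u\in\mathscr S(\R^n)$. In the new coordinates, we therefore have
\begin{equation}\label{red}
\|P^wT_t\|=\|T_t\|\,\|P^w\T\|.
\end{equation}
An $S$-invariant polynomial depends only on $(x,\xi,y)$, so we discard the variables $x''$. Under $\E_t$, the coordinates are independent, $x_j$ and $\xi_j$ have variance $1/(2\tau_j)$, and $y_j$ has variance $1/2$. A linear form vanishing on $S$ has the quantization
\begin{equation}\label{ell}
\ell^w=\sum_j(\alpha_ja_j+\beta_ja_j^*)+\langle b,y\rangle.
\end{equation}
It is real when $\alpha=\bar\beta$ and $b$ is real. For a real $\ell\neq0$, we put
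\begin{equation}\label{theta}
\sigma^2=\E_t[\ell^2]=\sum_j\frac{|\beta_j|^2}{\tau_j}+\frac{|b|^2}2,\qquad v=\sum_j|\beta_j|^2,\qquad\theta=\frac v{\sigma^2}\in[0,\tau(t)].
\end{equation}

All our lower bounds for fixed $t$ come from the next lemma. Let $\phi_0$ be the normalized ground state of $\sum_jN_j$ in $L^2(\R^{n_1})$. Let $\gamma$ be the standard Gaussian measure on the real Euclidean space $\C^{n_1}\times\R^{n_2}$. To $\zeta=(\zeta',\zeta'')$ in this space, we associate the point $Y(\zeta)$ with coordinates
$$\frac{x_j+i\xi_j}{\sqrt2}=\frac12\Big(\frac1{\tau_j}-1\Big)^{1/2}\zeta_j',\qquad y=\frac{\zeta''}{\sqrt2}.$$

\begin{lemma}\label{coh}
Let $P$ be an $S$-invariant polynomial. Set $P_\zeta(x,\xi)=P((x,\xi,0)+Y(\zeta))$ and $f(\zeta)=P_\zeta^w\phi_0\in L^2(\R^{n_1})$. Then
$$\|P^w\T\|^2\geq\sup_\zeta e^{-|\zeta|^2/2}\|f(\zeta)\|^2,\qquad\E_t[\bar P\sharp P]=\int\|f(\zeta)\|^2d\gamma(\zeta).$$
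\end{lemma}

\begin{proof}
In one variable, the normalized coherent state $\phi_\mu$, with $a\phi_\mu=\mu\phi_\mu$, is a phase space translate of $\phi_0$. It satisfies $r^{N/2}\phi_\mu=e^{-(1-r)|\mu|^2/2}\phi_{\sqrt r\mu}$. Choose $\mu_j$ so that $\sqrt{r_j}\mu_j=\frac12(\tau_j^{-1}-1)^{1/2}\zeta_j'$. Then $(1-r_j)|\mu_j|^2=|\zeta_j'|^2/2$. The inequality follows by applying $P^w\T$ to the tensor product of these states with a normalized function of $y$ concentrating at $\zeta''/\sqrt2$.

Next, $\|f(\zeta)\|^2$ is the integral of $(\bar P\sharp P)_\zeta$ against the Wigner function of $\phi_0$, under which $x_j$ and $\xi_j$ have variance $\frac12$. Adding $Y(\zeta)$, with $\zeta$ of law $\gamma$, produces the variances $\frac12+\frac12(\tau_j^{-1}-1)=1/(2\tau_j)$ for $x_j,\xi_j$, and $\frac12$ for $y_j$. These are the variances under $\E_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
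We use the function
$$\Theta(s)=\Big(\frac e{2s}\Big)^s\,\EE|Z|^{2s}=\frac1{\sqrt\pi}\Big(\frac es\Big)^s\,\Gamma\Big(s+\frac12\Big),\qquad s>0,$$
whose properties are listed in Lemma~\ref{gam}. Notice that $(2m-1)!!=(2m/e)^m\Theta(m)$.

\subsubsection*{Upper bounds}
Let $\ell_1,\dots,\ell_m$ be non-zero real linear forms vanishing on $S$, with parameters $\sigma_p,\theta_p$ as in \eqref{theta}. We claim that
\begin{equation}\label{up}
\|\ell_1^w\cdots\ell_m^w\T\|^2\leq\Big(\frac{2m}e\Big)^m\prod_{p=1}^m\sigma_p^2\,\min\big(\Theta(m),2^{\theta_p/2}\big)^{1/m}.
\end{equation}
By \eqref{red}, this gives \eqref{main1} and the upper bound in \eqref{main2}.

We may assume that $n_2=0$. Indeed, for $0<\eps<1$, replace the factor $e^{-|y|^2}$ of $\T^2$ by $(1+\eps)^{n_2}(e^{-|y|^2-\eps^2|\eta|^2})^w$. After a symplectic dilation in $(y,\eta)$, the resulting operator $\T_\eps^2$ is a model operator without $y$-variables, whose additional parameters $\tau_j$ equal $\eps$. Each $\sigma_p$ is unchanged, and the new $\theta_p$ tends to the old one as $\eps\to0$. Since $(\T_\eps^2u,u)\to(\T^2u,u)$ for Schwartz functions $u$, the estimate \eqref{up} passes to the limit.

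We then reduce to commuting factors. In the Hermite basis, the matrices of $a_j$, $a_j^*$ and $\T$ have non-negative entries. Let
$$h_p=\sum_j|\beta_{p,j}|(a_j+a_j^*)=\sqrt2\sum_j|\beta_{p,j}|x_j,$$
where $\beta_{p,j}$ are the coefficients of $\ell_p$ in \eqref{ell}. The entries of $\ell_1^w\cdots\ell_m^w\T$ are bounded in modulus by those of $h_1\cdots h_m\T$. Together with H\"older's inequality, this gives
$$\|\ell_1^w\cdots\ell_m^w\T\|\leq\|h_1\cdots h_m\T\|\leq\prod_{p=1}^m\|h_p^m\T\|^{1/m}.$$
The form $h_p$ has the same parameters as $\ell_p$. It remains to bound $\|h^m\T\|^2=\|\mathcal K\|$, where $h=\sqrt2\sum_j|\beta_j|x_j$ and $\mathcal K=\T h^{2m}\T$.

The operator $\mathcal K$ is compact and non-negative, and its integral kernel is non-negative. So $(\mathcal Ku,u)\leq(\mathcal K|u|,|u|)$, and the eigenvalue $\|\mathcal K\|$ has a non-negative eigenfunction. This function is not orthogonal to $\phi_0>0$. Hence
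\begin{equation}\label{perron}
\|\mathcal K\|=\lim_{p\to\infty}(\mathcal K^p\phi_0,\phi_0)^{1/p}.
\end{equation}
By Mehler's formula, $\phi_0^{-1}\T^2\phi_0$ is the transition operator of a stationary centered Gaussian Markov chain $(x^{(i)})_i$ with invariant law $\phi_0^2\,dx$. Its components are independent, and $\EE[x_j^{(i)}x_j^{(i')}]=\frac12r_j^{|i-i'|}$. Since $\T\phi_0=\phi_0$, we get
$$(\mathcal K^p\phi_0,\phi_0)=\EE\prod_{i=1}^pZ_i^{2m},\qquad Z_i=h(x^{(i)}),\qquad\EE[Z_iZ_{i'}]=\sum_j|\beta_j|^2r_j^{|i-i'|}.$$
The covariance matrix of $(Z_1,\dots,Z_p)$ has diagonal entries $v$. Its entries are non-negative, and its row sums are at most
$$\sum_j|\beta_j|^2\,\frac{1+r_j}{1-r_j}=\sigma^2=\frac v\theta.$$
It is thus bounded above by $(v/\theta)I$. Lemma~\ref{dec} and \eqref{perron} yield
$$\|\mathcal K\|\leq\big(\EE|\sqrt vZ|^{2m/\theta}\big)^\theta=\Big(\frac{2m\sigma^2}e\Big)^m\,\Theta(m/\theta)^\theta.$$
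By Lemma~\ref{gam}, $\Theta(m/\theta)^\theta\leq\min(\Theta(m),2^{\theta/2})$. This proves \eqref{up}.

\subsubsection*{Lower bounds}
We now allow any $n_2$. Let $\ell=\langle X_0,\cdot\rangle$, normalized so that $\sigma=1$ and $v=\theta$. The linear functional $\zeta\mapsto\ell(Y(\zeta))$ has norm $\sqrt{1-\theta}$. In the state $\phi_0$, the selfadjoint operator $\sum_j(\bar\beta_ja_j+\beta_ja_j^*)$ has the law of $\sqrt\theta Z$. Lemma~\ref{coh} therefore gives, for all $s_0\in\R$,
$$\|(\ell^w)^m\T\|^2\geq e^{-(1-\theta)s_0^2/2}\,\EE\big((1-\theta)s_0+\sqrt\theta Z\big)^{2m}.$$
If $\theta=0$, the choice $s_0=\sqrt{2m}$ gives $\RR_m\geq1$. If $\theta>0$, completing the square turns this inequality into
\begin{equation}\label{low}
\RR_m\geq\frac1{\sqrt{2\pi\theta}}\int_\R g(s)\,e^{-\frac{1-\theta}{2\theta}(s-s_0)^2}ds,\qquad g(s)=\Big(\frac e{2m}\Big)^ms^{2m}e^{-s^2/2}.
\end{equation}
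We make three choices of $s_0$. For $s_0=\sqrt{2m}$, the arithmetic-geometric mean and Bernoulli inequalities give, for all $z\in\R$,
$$\frac{g(s_0+z)+g(s_0-z)}2\geq\Big|1-\frac{z^2}{2m}\Big|^me^{-z^2/2}\geq\Big(1-\frac{z^2}2\Big)e^{-z^2/2}.$$
Inserting this in \eqref{low}, we obtain
\begin{equation}\label{la}
\RR_m\geq1-\theta/2.
\end{equation}
For $s_0=0$, we obtain
\begin{equation}\label{lb}
\RR_m\geq\theta^m\,\Theta(m).
\end{equation}
Finally, $\int_0^\infty g=\sqrt{\pi/2}\,\Theta(m)$, and by Lemma~\ref{gam} the probability measure on $(0,\infty)$ proportional to $g(s)ds$ has variance at most $\frac12$. Take for $s_0$ its mean. Jensen's inequality gives
\begin{equation}\label{lc}
\RR_m\geq\frac{\Theta(m)}{2\sqrt\theta}\exp\Big(-\frac{1-\theta}{4\theta}\Big).
\end{equation}

If $\theta\leq\frac12$, then $\RR_m\geq\frac34>2^{-1/2}$ by \eqref{la}. Otherwise $\theta=e^{-\lambda}$ with $0<\lambda<\log2$, and we use the bound $\Theta(m)\geq\sqrt2e^{-1/(20m)}$ of Lemma~\ref{gam}. If $\lambda\leq1/(2m)$, then \eqref{lb} gives $\RR_m\geq\sqrt2e^{-11/20}>2^{-1/2}$. If $\lambda>1/(2m)$, then \eqref{lc} and the inequality $e^\lambda-1\leq3\lambda/2$, valid on $[0,\log2]$, give
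$$\sqrt2\,\RR_m\geq\exp\Big(\frac\lambda2-\frac{e^\lambda-1}4-\frac1{20m}\Big)\geq\exp\Big(\frac\lambda8-\frac1{20m}\Big)>1.$$
Since $\theta\leq\tau(t)$, this completes the proof of \eqref{main2}.

\subsubsection*{Optimality}
Take $n=1$, $q=x^2+\xi^2$ and $\ell=x$. Then $\theta=\tau(t)=\tanh2t$, $r=e^{-4t}$ and $\sigma^2=1/(2\theta)$. By \eqref{up} and \eqref{lb}, $\RR_m\to\Theta(m)$ as $t\to+\infty$. So the constant in \eqref{main1} is optimal, and $\sup\RR_m=\sup_m\Theta(m)=\sqrt2$.

The integral kernel of $r^N$ is
$$\frac1{\sqrt{\pi(1-r^2)}}\exp\Big(-\frac\theta2(x^2+x'^2)-\frac r{1-r^2}(x-x')^2\Big).$$
We have $\|x^m\T\|^2=\||x|^mr^N|x|^m\|$. After the rescaling $x=\sigma s$, we see that $\RR_m$ is the norm of the operator with kernel
$$\frac1{\sqrt{2\pi}\,(1-r)}\sqrt{g(s)}\,e^{-\eps(s-s')^2}\sqrt{g(s')},\qquad\eps=\frac r{2(1-r)^2}.$$
We apply Schur's test with the weight $\sqrt g$. In $\int e^{-\eps(s-s')^2}g(s')ds'$, the half-line containing $s$ contributes at most $\int_0^\infty g\leq\sqrt\pi$. The other one contributes at most $\int_0^\infty e^{-\eps s'^2}g(s')ds'\leq(1+2\eps)^{-m}\sqrt\pi$. Therefore
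$$\RR_m\leq\frac{1+(1+2\eps)^{-m}}{\sqrt2\,(1-r)}.$$
Letting $m\to\infty$ and then $r\to0$, we find $\inf\RR_m=2^{-1/2}$. Theorem~\ref{th1} is proved.

\subsection{Proof of Corollary~\ref{cor}}
Let $L=L_{X_0}$ and $\sigma=|X_0|_t$. If $4\eps\sigma^2<1$ and $\|u\|=1$, the spectral theorem and \eqref{main1} give
$$\|e^{\eps L^2}T_tu\|^2=\sum_{m\geq0}\frac{(2\eps)^m}{m!}\|L^mT_tu\|^2\leq\|T_t\|^2\,\EE e^{2\eps\sigma^2Z^2}=\frac{\|T_t\|^2}{\sqrt{1-4\eps\sigma^2}}.$$
Conversely, $e^{2\eps s^2}\geq(2e\eps/m)^ms^{2m}$ for all real $s$. So \eqref{main2} gives $\|e^{\eps L^2}T_t\|^2\geq2^{-1/2}(4\eps\sigma^2)^m\|T_t\|^2$ for every $m$. This proves $(i)$.

Let $S=\{0\}$, so that $n_1=n$. By \cite{OPPS} (Theorems~2.1 and~2.2), $\mathcal P_0$ has rank one and $e^{\mu_0t}T_t\to\mathcal P_0$ in norm, where $\mu_0$ is the corresponding eigenvalue and $\re\mu_0=\omega_0$. Hence $e^{\omega_0t}\|T_t\|\to\|\mathcal P_0\|$, and the second singular value $\max_jr_j^{1/2}$ of $T_t/\|T_t\|$ tends to $0$. It follows that $\theta\geq\min_j\tau_j\to1$. By \eqref{up} and \eqref{lb}, $\RR_m\to\Theta(m)$. Finally, $M_t\geq M_1>0$ for $t\geq1$, and $\det M_t=\prod_j\tau_j^2<1$. The non-decreasing family $M_t$ is therefore bounded and has a positive definite limit. This proves $(ii)$.

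\subsection{Proof of Theorem~\ref{th2}}
Assume that $P^wT_t$ is bounded, and let $Y\in S$. The unitary phase space translations along $Y$ commute with $T_tT_t^*$, by Lemma~\ref{ric}. For $u\in\mathscr S(\R^n)$, the polynomial function $s\mapsto T_t^*\bar P(\cdot+sY)^wu$ is thus bounded in $L^2$, hence constant. Since $T_t^*$ is injective, $P(\cdot+sY)=P$. The converse follows from the two-sided estimate, to which we turn. We may assume that the $d$ linear forms are independent.

\subsubsection*{Lower bound}
The function $f$ of Lemma~\ref{coh} is a polynomial of degree at most $m$. It depends only on the values of the $d$ forms at $Y(\zeta)$, hence only on the orthogonal projection of $\zeta$ onto a subspace of real dimension $D\leq2d$. We restrict $f$ and the Gaussian measure to this subspace. The function $fe^{-|\zeta|^2/4}$ is a combination of eigenfunctions of $-4\Delta+|\zeta|^2$ with eigenvalues at most $4m+2D$. Therefore
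$$\int|\zeta|^2\|f\|^2d\gamma\leq(4m+2D)\int\|f\|^2d\gamma.$$
By Lemma~\ref{coh} and Jensen's inequality,
$$\|P^w\T\|^2\geq\int e^{-|\zeta|^2/2}\|f\|^2d\gamma\geq e^{-2m-D}\int\|f\|^2d\gamma\geq e^{-2(m+d)}\E_t[\bar P\sharp P].$$

\subsubsection*{Upper bound}
For a complex form $\ell$ as in \eqref{ell}, a direct computation gives
$$\|\ell\|_t^2:=\E_t[\bar\ell\sharp\ell]=\sum_j\frac{r_j|\alpha_j|^2+|\beta_j|^2}{1-r_j}+\frac{|b|^2}2.$$
This is a Hermitian norm. Let $\mathcal W_\ell=\exp(\ell-\frac12\E_t[\ell^2])$. We claim that
\begin{equation}\label{wick}
\|\mathcal W_\ell^w\T\|\leq e^{\frac32\|\ell\|_t^2}.
\end{equation}
Here the operator is defined by its matrix elements between Hermite functions, which are entire functions of $\ell$. Both sides of \eqref{wick} factor over the variables, so we may treat one variable at a time.

For $\ell=by$, the left-hand side is $\sup_y|e^{by-b^2/4-y^2/2}|=e^{|b|^2/4}$, and \eqref{wick} holds. For $\ell^w=\alpha a+\beta a^*$, we have $\E_t[\ell^2]=\alpha\beta\frac{1+r}{1-r}$. From $(e^\ell)^w=e^{\alpha\beta/2}e^{\beta a^*}e^{\alpha a}$ and $a\,r^{N/2}=\sqrt r\,r^{N/2}a$, we get
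$$\mathcal W_\ell^wr^{N/2}=e^{-\alpha\beta r/(1-r)}\,\big(e^{\beta a^*}r^{N/4}\big)\big(r^{N/4}e^{\sqrt r\alpha a}\big).$$
The scalar factor has modulus at most $e^{\|\ell\|_t^2/2}$. For $0<\rho<1$, the expectation of $e^{\beta a^*}\rho^Ne^{\bar\beta a}$ in the coherent state $\phi_\mu$ is
$$\exp\big(2\re(\beta\bar\mu)-(1-\rho)|\mu|^2\big)=\exp\Big(\frac{|\beta|^2}{1-\rho}\Big)\exp\Big(-(1-\rho)\Big|\mu-\frac\beta{1-\rho}\Big|^2\Big).$$
These expectations determine the operator, which is thus $e^{|\beta|^2/(1-\rho)}$ times a unitary conjugate of $\rho^N$. With $\rho=\sqrt r$, we obtain
$$\|e^{\beta a^*}r^{N/4}\|=e^{|\beta|^2/(2(1-\sqrt r))}\leq e^{|\beta|^2/(1-r)}.$$
Taking adjoints, we also have $\|r^{N/4}e^{\sqrt r\alpha a}\|\leq e^{r|\alpha|^2/(1-r)}$. This proves \eqref{wick}.

Choose a basis $\ell_1,\dots,\ell_d$ of the span of the given forms, orthonormal for $\|\cdot\|_t$. For $s\in\C^d$, let $\ell(s)=\sum_is_i\ell_i$ and expand
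$$\mathcal W_{\ell(s)}=\sum_{\kk\in\mathbb N^d}\frac{s^\kk}{\kk!}\,w_\kk.$$
The polynomial $w_\kk$ is $\ell_1^{k_1}\cdots\ell_d^{k_d}$ plus terms of lower degree in $\ell_1,\dots,\ell_d$. So $P=\sum_{|\kk|\leq m}p_\kk w_\kk$ for some $p_\kk\in\C$. The formula $e^{\bar\ell'}\sharp e^\ell=e^{\bar\ell'+\ell+\{\bar\ell',\ell\}/(2i)}$ gives
$$\E_t\big[\overline{\mathcal W_{\ell(s')}}\,\sharp\,\mathcal W_{\ell(s)}\big]=e^{\langle s,\bar s'\rangle},\qquad\text{whence}\qquad\E_t[\bar P\sharp P]=\sum_\kk|p_\kk|^2\,\kk!.$$
By \eqref{wick} and Cauchy's inequalities with radii $(k_i/3)^{1/2}$,
$$\|w_\kk^w\T\|\leq\kk!\prod_{k_i>0}(3e/k_i)^{k_i/2}\leq\sqrt{\kk!}\,(3e)^{|\kk|/2}.$$
There are at most $2^{m+d}$ multi-indices with $|\kk|\leq m$. The Cauchy-Schwarz inequality gives $\|P^w\T\|^2\leq(6e)^{m+d}\E_t[\bar P\sharp P]$. Since $6e<25$, Theorem~\ref{th2} follows from \eqref{red}.

\subsection{Proof of Theorem~\ref{th3}}
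We begin with a semiclassical estimate.

\begin{lemma}\label{semi}
There is a constant $C$, depending only on $n$ and $m$, such that for all $t>0$ and all $S$-invariant polynomials $P$ of degree at most $m$,
$$\Big|\,\|(P\sharp e^{-\m_t}\sharp\bar P)^w\|-\sup|P|^2e^{-\m_t}\Big|\leq C\tau(t)\,\sup|P|^2e^{-\m_t}.$$
\end{lemma}

\begin{proof}
Let $\Lambda=(\sqrt{\tau_j}x_j,\sqrt{\tau_j}\xi_j,y)$, with values in $\R^{2n_1+n_2}$, so that $\m_t=|\Lambda|^2$. Write $P=p\circ\Lambda$ and $f=|p|^2e^{-|\cdot|^2}$, and normalize so that $\sup f=1$. The coefficients of $p$ are then bounded in terms of $n$ and $m$. The composition formula is a finite sum, in which each term but the first carries a factor $\tau_j$. Hence
$$P\sharp e^{-\m_t}\sharp\bar P=(f+\tau(t)f_1)\circ\Lambda,$$
where $f$ and $f_1$ stay in a fixed bounded subset of the Schwartz space. For any Schwartz function $\varphi$, Fourier inversion and the unitarity of $(e^{i\ell})^w$ for real linear $\ell$ give $\|(\varphi\circ\Lambda)^w\|\leq\|\hat\varphi\|_{L^1}$. The contribution of $f_1$ is thus $O(\tau(t))$.

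Let $\tilde f\circ\Lambda$ be the convolution of $f\circ\Lambda$, in the variables $(x,\xi)$, with the Wigner function of $\phi_0$. This operation multiplies $\hat f(\omega)$ by a factor lying between $e^{-\tau(t)|\omega|^2/4}$ and $1$. So the Fourier transform of $f-\tilde f$ is $O(\tau(t))$ in $L^1$. For each $y$, the operator $(\tilde f\circ\Lambda)^w$ is the anti-Wick quantization of $f\circ\Lambda$, and has norm at most $1$. It follows that $\|(f\circ\Lambda)^w\|\leq1+C\tau(t)$. For each $y$, the expectations of $(f\circ\Lambda)^w$ in coherent states are the values of $\tilde f\circ\Lambda$. It follows that $\|(f\circ\Lambda)^w\|\geq\sup\tilde f\geq1-C\tau(t)$.
\end{proof}

As $RH^i\Pi_j=0$ for $i<j$, Taylor's formula gives, uniformly for $s\in[0,1]$,
$$t^{1/2}Re^{-tsH}\delta_t=\sum_{j=0}^{k_0}\frac{(-s)^j}{j!}RH^j\Pi_j+O(t).$$
Together with \eqref{gram}, this shows that
\begin{equation}\label{scal}
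\m_t\circ\delta_t=2G^0+O(t)\quad\text{on }S^\perp.
\end{equation}
Since $G^0$ is positive definite, we deduce that
$$t^{2\nu}\sup|P|^2e^{-\m_t}=\max_{S^\perp}|P_\nu|^2e^{-2G^0}+O(t^{1/2}).$$
By Lemma~\ref{ric}, $\|P^wT_t\|^2=(\det U_t)^{-1/2}\|(P\sharp e^{-\m_t}\sharp\bar P)^w\|$. Since $\det U_t=1+O(t)$ and $\tau(t)=O(t)$, Lemma~\ref{semi} gives \eqref{short1}.

Let now $X_0\in S^\perp\setminus\{0\}$ have index $k$. We have $\Pi_jX_0=0$ for $j>k$. By \eqref{norm} and \eqref{scal},
$$|X_0|_t^2=\sup_{X\in S^\perp\setminus\{0\}}\frac{\langle X_0,\delta_tX\rangle^2}{2\m_t(\delta_tX)}=\frac1{4t^{2k+1}}\Big(\sup_{X\in S^\perp\setminus\{0\}}\frac{\langle X_0,\Pi_kX\rangle^2}{G^0(X)}+O(t|X_0|^2)\Big).$$
In particular $|X_0|_t\leq C|X_0|t^{-k-1/2}$ for small $t$, so that \eqref{main1} contains \eqref{ab}.

It remains to identify the last supremum with $\kappa(X_0)^2$. Let $\psi(s)=\sum_j\frac{(-s)^j}{j!}RH^j\Pi_jX$. Then
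$$G^0(X)=\|\psi\|_{L^2(0,1)}^2,\qquad\langle X_0,\Pi_kX\rangle=(-1)^k\langle Y_0,\psi^{(k)}(0)\rangle.$$
As $X$ describes $S^\perp$, the $j$-th coefficient of $\psi$ describes $E_j$, independently for each $j$. Equivalently, $\psi$ describes the orthogonal direct sum, over $0\leq d\leq k_0$, of the spaces of polynomials of degree at most $d$ with values in the range of $\pi_d$. The supremum is therefore $\sum_{d\geq k}c_{d,k}|\pi_dY_0|^2$, where $c_{d,k}$ is the squared norm of the functional $p\mapsto p^{(k)}(0)$ on scalar polynomials of degree at most $d$ in $L^2(0,1)$. The $j$-th shifted Legendre polynomial has squared norm $1/(2j+1)$. For $j\geq k$, its $k$-th derivative at $0$ has modulus $(j+k)!/(k!(j-k)!)$. Hence
$$c_{d,k}=\sum_{j=k}^d(2j+1)\Big(\frac{(j+k)!}{k!\,(j-k)!}\Big)^2=\frac1{2k+1}\Big(\frac{(d+k+1)!}{k!\,(d-k)!}\Big)^2,$$
because $(j+k+1)^2-(j-k)^2=(2k+1)(2j+1)$ makes the sum telescopic. This is \eqref{kappa}. Finally, \eqref{short2} follows from \eqref{main2} with $m=1$, since $\|T_t\|=1+O(t)$ by \eqref{viola}. Theorem~\ref{th3} is proved.

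\section{An application to the Kramers-Fokker-Planck operator}\label{appl}

For $a\in\R$, consider the operator
$$\mathscr K=-\partial_v^2+\tfrac14v^2+v\partial_x-ax\partial_v,\qquad(x,v)\in\R^2,$$
with Weyl symbol $q=\eta^2+\frac14v^2+i(v\xi-ax\eta)$. The rates $t^{-1/2}$ in the velocity variable and $t^{-3/2}$ in the space variable go back to H\'erau \cite{He}. We can now give the constants.

\begin{corollary}
For every $a\in\R$, we have, as $t\to0^+$,
$$\|\partial_ve^{-t\mathscr K}\|\sim\sqrt{\frac2e}\,t^{-\frac12},\qquad\|\partial_xe^{-t\mathscr K}\|\sim\sqrt{\frac6e}\,t^{-\frac32},\qquad\|\mathscr Ke^{-t\mathscr K}\|\sim\frac{2\sqrt3}e\,t^{-2}.$$
Moreover, $t^{1/2}\|ve^{-t\mathscr K}\|$ tends to $\sqrt{8/e}$ if $a\neq0$, and to $\sqrt{2/e}$ if $a=0$.
\end{corollary}

\begin{proof}
Here $H(x,v,\xi,\eta)=(v,-ax,a\eta,-\xi)$, $K_0=\{v=\eta=0\}$ and $k_0=1$. The singular space is zero if $a\neq0$, and is the $x$-axis if $a=0$. We find
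$$G^0=|f|^2+\frac{|g|^2}{12},\qquad f=\Big(\frac v2+\frac{ax}4,\ \eta+\frac\xi2\Big),\qquad g=\Big(\frac{ax}2,\ \xi\Big).$$
The minimum of $G^0$ is $\eta^2/4$ for fixed $\eta$, and $\xi^2/12$ for fixed $\xi$. For fixed $v$, it is $v^2/16$ if $a\neq0$, and $v^2/4$ if $a=0$. Since $\max_s|s|e^{-cs^2}=(2ec)^{-1/2}$, the assertions on first order operators follow from \eqref{short1}. For $P=q$, we have $\nu=2$ and $|P_\nu|=|v\xi-ax\eta|=2|\det(f,g)|$. The maximum of $|P_\nu|e^{-G^0}$ is attained for orthogonal $f$ and $g$, and equals $2(2e)^{-1/2}(6/e)^{1/2}=2\sqrt3/e$.
\end{proof}

\section{Appendix}\label{app}

The following decoupling inequality is due to Klein, Landau and Shucker \cite{KLS} for stationary sequences, and to Chen, Dafnis and Paouris \cite{CDP} in this form. We recall the heat flow proof.

\begin{lemma}\label{dec}
Let $(Z_1,\dots,Z_p)$ be a centered Gaussian vector with covariance matrix $C$. Assume that $C_{ii}=v>0$ for all $i$, and that $C\leq(v/\theta)I$ with $0<\theta\leq1$. Then, for every continuous function $g\geq0$ of polynomial growth,
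$$\EE\prod_{i=1}^pg(Z_i)\leq\big(\EE\,g(\sqrt vZ)^{1/\theta}\big)^{\theta p}.$$
\end{lemma}

\begin{proof}
By dominated convergence, we may assume that $g$ is smooth, positive and constant outside a compact set. For $0\leq s\leq1$, the function $h(s,z)=\theta\log\EE\,g(z+\sqrt{(1-s)v}\,Z)^{1/\theta}$ solves $\partial_sh=-\frac v2(\partial_z^2h+\theta^{-1}(\partial_zh)^2)$. Let $\Phi_s=\exp\sum_ih(s,\sqrt sZ_i)$, and let $\omega\in\R^p$ have components $(\partial_zh)(s,\sqrt sZ_i)$. Gaussian integration by parts gives
$$\frac d{ds}\EE\Phi_s=\frac12\EE\Big[\Phi_s\Big(\langle C\omega,\omega\rangle-\frac v\theta|\omega|^2\Big)\Big]\leq0.$$
The lemma is the inequality $\EE\Phi_1\leq\EE\Phi_0$.
\end{proof}

\begin{lemma}\label{gam}
The function $\Theta$ increases from $1$ to $\sqrt2$, and $\Theta(s/\theta)^\theta\leq\Theta(s)$ for $0<\theta\leq1$. For every integer $m\geq1$, we have $\Theta(m)\geq\sqrt2e^{-1/(20m)}$, and the probability measure on $(0,\infty)$ proportional to $s^{2m}e^{-s^2/2}ds$ has variance at most $\frac12$.
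\end{lemma}

\begin{proof}
We have $\Theta(0^+)=1$, and $\Theta(+\infty)=\sqrt2$ by Stirling's formula. Moreover,
$$(\log\Theta)''(s)=\sum_{j\geq0}\frac1{(s+j+\frac12)^2}-\frac1s<\sum_{j\geq0}\frac1{(s+j)(s+j+1)}-\frac1s=0.$$
So $\log\Theta$ is concave, bounded and zero at the origin, which gives the first two assertions.

By Robbins \cite{Ro}, $m!=\sqrt{2\pi m}\,(m/e)^me^{\rho_m}$ with $\frac1{12m+1}<\rho_m<\frac1{12m}$. Since $(2m-1)!!=(2m)!/(2^mm!)$, we get $\Theta(m)=\sqrt2e^{\rho_{2m}-\rho_m}$. Here $\rho_m-\rho_{2m}<\frac1{12m}-\frac1{25m}<\frac1{20m}$.

The measure in the statement has second moment $2m+1$ and mean $\sqrt2\,\Gamma(m+1)/\Gamma(m+\frac12)$. The last assertion thus amounts to the classical inequality
$$d_m:=\frac{\Gamma(m+1)^2}{(m+\frac14)\,\Gamma(m+\frac12)^2}\geq1.$$
It holds because $d_m\to1$ and
$$\frac{d_{m+1}}{d_m}=\frac{(m+1)^2(m+\frac14)}{(m+\frac12)^2(m+\frac54)}<1,$$
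the denominator exceeding the numerator by $\frac1{16}$.
\end{proof}

\end{document}
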